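\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\LCA}{\mathrm{LCA}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\Fin}{\mathrm{Fin}}
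\newcommand{\Abfg}{\mathrm{Ab}^{fg}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Db}{\mathrm{D}^b}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\begin{document}

\title{A short construction of the K-theoretic Artin maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Clausen's theorem that the Artin maps of finite, local, and global fields come from one natural transformation, going from locally compact K-theory to Selmer K-homology. We prove the underlying product formula along the way, make no calculation in the derived category of locally compact groups, and identify the maps by evaluating one class over $\F_\ell$.
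\end{abstract}

\section*{Introduction}

Let $F$ be a finite, local, or global field, and let $C_F$ be $\Z$, $F^\times$, or $\A_F^\times/F^\times$ respectively. Class field theory provides an Artin map
$$C_F\rightarrow G_F^{ab},$$
which for finite $F$ sends $1$ to Frobenius. Clausen \cite{C17} showed that all of these maps are induced by a single map of spectra, defined for every object of $\mathrm{PerfCat}_\Z$, the $\infty$-category of small idempotent-complete $\Z$-linear stable $\infty$-categories. Our aim is to prove this more simply.

We fix a prime $p$ and write $G^{ab}$ for the maximal abelian pro-$p$ quotient of $G$. The integral statement is the product of the $p$-primary ones. Here are the source and target of Clausen's map.

\begin{definition}
Let $\LCA$ be the exact category of second countable locally compact Hausdorff abelian groups. For $\cP\in\mathrm{PerfCat}_\Z$ put $\lc_\cP=\Fun_\Z(\cP,\Db(\LCA))$. For a ring $A$ put $\lc_A=\lc_{\Perf(A)}$.
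\end{definition}

Let $L$ be $K(1)$-localization at $p$, and put
$$\omega=L\Pic(S_{\widehat p}),\qquad dX=\map(X,\omega),\qquad T=\TC(\Z)_{\widehat p},\qquad R=LT,\qquad \omega_{TC}=\cofib(T\rightarrow R).$$
A $p$-adic J-homomorphism gives a map $j_p:R\rightarrow\omega$, and multiplication by $j_p$ is an equivalence $R\simeq dR=dT$ (Section \ref{dualizing}). We write $\map_T$ for $\TC(\Z)$-linear maps.

\begin{definition}\label{seldef}
The Selmer K-homology $D(\cP)=\mathrm{dK}^{\mathrm{Sel}}(\cP)$ is the pushout of
$$d\K(\cP)\longleftarrow d\TC(\cP)\longrightarrow\map_T(\TC(\cP),\omega_{TC}).$$
The left map is dual to the cyclotomic trace. The right map is induced by $dT\simeq R\rightarrow\omega_{TC}$.
\end{definition}

For $F$ as above there are a homomorphism $C_F\rightarrow\pi_1\K(\lc_F)$ and an isomorphism $e_F:G_F^{ab}\simeq\pi_1D(F)$, constructed in Sections \ref{lcsec} and \ref{selsec}.

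\begin{theorem}[Clausen]\label{main}
There is a canonical natural transformation
$$\Art_\cP:\K(\lc_\cP)\rightarrow\mathrm{dK}^{\mathrm{Sel}}(\cP)$$
of functors $\mathrm{PerfCat}_\Z^{op}\rightarrow\mathrm{Sp}$ such that, for every finite, local, or global field $F$, the composite
$$a_F:C_F\rightarrow\pi_1\K(\lc_F)\rightarrow\pi_1\mathrm{dK}^{\mathrm{Sel}}(F)\overset{\sim}{\leftarrow}G_F^{ab}$$
is the usual Artin map.
\end{theorem}

We keep the plan of \cite{C17}: a product formula for J-homomorphisms gives a class in $D(\lc_\Z)$, and $\Art$ is the pairing with this class. The savings are in four places.

\begin{enumerate}
\item The product formula is imported in \cite{C17} from \cite{C11}, and is reproved in \cite{C25} using six-functor methods. We obtain what is needed directly from the collapse map of a torus.
\item In \cite{C17} the category $\lc_\Z$ is identified with a categorical cone, by computing its Ext groups. To produce a class one only needs a functor out of $\lc_\Z$, and we write down an exact functor from $\LCA$ to a small abelian category.
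\item We calculate over $\F_\ell$ with $\ell\neq p$, rather than over $\Q_p$. There the answer is visible modulo torsion, so we need neither the $2$-torsion term of the $K(1)$-local logarithm nor any explicit cup product.
\item We define $e_F$ from the Galois action on one class, and treat real places by relative cohomology. No differentials have to be computed.
\end{enumerate}

\begin{remark}
No result of \cite{C11}, \cite{C17} or \cite{C25} is used, and neither is the reciprocity law. The arithmetic inputs are those of \cite{C17}: bounds on cohomological dimension, and local duality for $\Q_p$. Section \ref{selsec} also benefits from the general descent and rigidity theorems of \cite{CM} and \cite{CMM}, which extend work of Thomason and Geisser--Hesselholt. We do not reprove the results of \cite{C17} about general algebraic spaces, or its calculation of $\K(\lc_\Z)$. Theorem \ref{main} needs neither.
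\end{remark}

\begin{remark}
Besides the plan, we take from \cite{C17} the double Eilenberg swindle (credited there to Lurie), the passage to Brown--Comenetz duals (credited there to Mitchell), the use of the Bott class in Proposition \ref{omega}, and the outline of Sections \ref{localsec} and \ref{endsec}. Our model for the $p$-adic J-homomorphism is the dualizing spectrum of Klein \cite{Kl} and Bauer \cite{Ba}. Filtering locally compact groups by compactly generated subgroups is the method of Braunling \cite{Br1}, and Lemma \ref{tate} is a variant of the local duality of Blumberg--Mandell \cite{BM}. Related global duality theorems are proved in \cite{BM}, \cite{Br2} and \cite{Cho}, but they take global class field theory as input.
\end{remark}

\subsection*{Conventions}

K-theory is nonconnective, and $\{x\}\in\K_1$ is the class of a unit $x$. The spectra $KO$ and $KU$ are $p$-complete, and $L_1$ is $K$-localization at $p$. We write $I$ for Brown--Comenetz duality, so that $\pi_nIX=\Hom(\pi_{-n}X,\Q/\Z)$. The $p$-adic Anderson dual is $I_pX=I(X/p^\infty)$. A sign $\pm$ may depend on $p$ and on conventions, but never on the ring or the element under discussion.

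\section{J-homomorphisms and duality}\label{dualizing}

In this section we construct the J-homomorphisms, and prove the duality statements which make Definition \ref{seldef} meaningful and computable.

\subsection{The product formula}

\begin{theorem}\label{J}
There are maps of spectra $J_p:\K(\Z_p)\rightarrow\Pic(S_{\widehat p})$ and $J_\R:\K(\R)\rightarrow\Pic(S_{\widehat p})$, together with a homotopy between their restrictions to $\K(\Z)$. The map $J_\R$ sends $V$ to its one-point compactification $S^V$. The map $J_p$ sends $1$ to $S^1$, and $\{u\}$ to the automorphism of degree $u$.
\end{theorem}

\begin{proof}
We work in $p$-complete spectra. For a finite free $\Z_p$-module $M$, regarded as a discrete group, let $A_M$ be the augmented commutative algebra $\Sigma^\infty_+BM$. Put
$$J_p(M)=\map_{A_M}(S,A_M)=(A_M)^{hBM}.$$
Homotopy fixed points are lax symmetric monoidal. So $J_p$ is a lax symmetric monoidal functor on the groupoid of such $M$, with a monoidal map $J_p(M)\rightarrow A_M$.

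Let $\Lambda$ be a finite free $\Z$-module of rank $n$, and put $M=\Lambda\otimes\Z_p$, $V=\Lambda\otimes\R$ and $\T=V/\Lambda$. The map $\T=B\Lambda\rightarrow BM$ is a mod $p$ homology equivalence, so $A_M=\Sigma^\infty_+\T$. Let $V^\circ\subset V$ be the complement of the nonzero lattice points. The maps of pairs
$$(\T,\emptyset)\rightarrow(\T,\T- 0)\leftarrow(V^\circ,V^\circ- 0)\rightarrow(V,V- 0)$$
are natural in $\Lambda$ and compatible with products. By excision the last two induce equivalences on homotopy cofibers. Thus we get a monoidal natural map $q:A_M\rightarrow S^V$.

The map $q$ is adjoint to an $A_M$-linear map $A_M\rightarrow\map(A_M,S^V)$. On mod $p$ homology the latter is given by the perfect pairing $\bigwedge^i\Lambda\times\bigwedge^{n-i}\Lambda\rightarrow\bigwedge^n\Lambda$, so it is an equivalence. Applying $\map_{A_M}(S,-)$ shows that the composite
$$J_p(M)\rightarrow A_M\overset{q}{\longrightarrow}S^V$$
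is an equivalence. Every $M$ comes from some $\Lambda$, so $J_p$ is symmetric monoidal and takes values in spheres. Group completion gives the two maps and the homotopy. Finally, $J_p(\Z_p)\rightarrow A_{\Z_p}$ is an isomorphism on the $p$-complete homology group $H_1=\Z_p$, where $u$ acts by multiplication.
\end{proof}

We write $j_p$ and $j_\R$ for the $K(1)$-localizations of $J_p$ and $J_\R$. We write $[S^1]\in\pi_0\omega$ and $[u]\in\pi_1\omega$ for the images of $S^1$ and of the automorphism of degree $u\in\Z_p^\times$.

\subsection{The spectrum $\omega$}

Choose $g\in\Z_p^\times$ which topologically generates $\Z_p^\times/\pm1$. We use three standard facts.

\begin{enumerate}[label=(H\arabic*)]
\item There is a fiber sequence $LS\rightarrow KO\xrightarrow{\psi^g-1}KO\overset{\partial}{\rightarrow}\Sigma LS$ (\cite{Bo} Section 4).
\item The Adams operations identify $\pi_*\map(KO,KO)$ and $\pi_*\map(KU,KU)$ with the completed twisted group rings $KO_*[[\Z_p^\times/\pm1]]$ and $KU_*[[\Z_p^\times]]$. The realification map $r:KU\rightarrow KO$ gives a perfect $KO$-linear pairing $r(xy)$ on $KU$ (\cite{HaM}; \cite{Ro} Chapters 5 and 6).
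\item There is an equivalence $\log:L\Pic(A)\simeq\Sigma LA$, natural in the $E_\infty$-ring $A$. For $A=KU$ the induced map $\Z_p^\times=\pi_1\Pic(KU)\rightarrow\pi_0KU$ is $\rho(u)=\frac1p\log(u^{p-1})$ (\cite{Re} Theorem 1.9).
\end{enumerate}

We identify $\omega$ with $\Sigma LS$ by (H3), and let $h:\pi_1\omega=\pi_0LS\rightarrow\pi_0KU=\Z_p$ be induced by the unit. By naturality $h[u]=\rho(u)$.

\begin{proposition}\label{omega}
\begin{enumerate}
\item The $\Z_p$-module $\pi_0\omega$ is free on $[S^1]$. Some class $[u]$ is not divisible by $p$ in $\pi_1\omega$.
\item We have $dKO\simeq KO$. There is a unique $c\in\pi_0dKU$ with $c(1)=2[S^1]$, and $dKU$ is the free $KU$-module on $c$.
\item For $\gamma\in\Z_p^\times$ there is a homotopy $c\simeq c\circ\psi^\gamma$, unique up to homotopy. Evaluating it on the unit gives a class $t(\gamma)\in\pi_1\omega$. We have $ht=\pm\rho$, and $t(-1)\neq0$ if $p=2$.
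\end{enumerate}
\end{proposition}

\begin{proof}
By (H1), $\pi_0\omega$ is free on $\partial(1)$, and $\pi_1\omega=\Z_p\oplus\partial(\pi_1KO)$. Consider the commutative square
$$\xymatrix{\Pic(S_{\widehat p})\ar[r]\ar[d]_{\log}&\Pic(KU)^{h\psi^g}\ar[d]^{\log}\\ \Sigma LS\ar[r]&(\Sigma KU)^{h\psi^g}.}$$
The Bott class $\beta$ trivializes $S^2\otimes KU$, and $\psi^g\beta=g\beta$. So the top map sends $S^2$ to the boundary of $g^{\pm1}\in\pi_1\Pic(KU)$. The bottom map sends $\partial(1)$ to the boundary of $\pm1\in\pi_0KU$, which freely generates $\pi_0(\Sigma KU)^{h\psi^g}$. Hence
$$[S^1]=\kappa\,\partial(1),\qquad\text{where }\kappa=\pm\rho(g)/2.$$
This $\kappa$ is a unit for every $p$. If $p$ is odd, $h[g]=\rho(g)$ is a unit, so $[g]$ is not divisible by $p$. If $p=2$, then $[-1]=\eta[S^1]=\partial(\eta)$ generates the summand $\Z/2$. This proves 1.

By (H2), composition with $\psi^g-1$ is injective on $\pi_*\map(KO,KO)$, with cokernel $KO_*$. So $dKO$ is the free $KO$-module on $\partial$. Therefore $dKU=\map_{KO}(KU,dKO)$ is the free $KU$-module on $\partial r$. Since $r(1)=2$, claim 2 holds with $c=\kappa\,\partial r$.

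The homotopy in 3 exists by the uniqueness of $c$, and it is unique because $\pi_1dKU=0$. In particular $t$ is a homomorphism. For $\gamma=g$ the homotopy comes from $\partial\simeq\partial\psi^g$. Evaluating the latter on a point $z$ of $LS=KO^{h\psi^g}$ gives the loop $\pm z\in\pi_1\Sigma LS$. We take $z=r(1)$ and find $ht(g)=\pm2\kappa=\pm\rho(g)$. A homomorphism $\Z_p^\times\rightarrow\Z_p$ is determined by its value on $g$, so $ht=\pm\rho$. For $\gamma=-1$ the homotopy comes from $r\simeq r\psi^{-1}$. On the unit this is the class $\eta\in\pi_1KO$ of complex conjugation acting on $\R^2$. So $t(-1)=\kappa\,\partial(\eta)$, which is nonzero if $p=2$.
\end{proof}

It is convenient to dualize $d$. Put $N=\varinjlim_nI(\omega/p^n)$. The homotopy groups of $\omega/p^n$ are finite, so $IN=\omega$ and
$$dX=I(X\otimes N).$$
The spectrum $N$ is $p$-power torsion. Tensoring with it kills $K(1)$-acyclic spectra, so it is $L_1$-local. By Proposition \ref{omega}, the class $c$ identifies $\pi_*(KU\otimes N)$ with $\pi_*KU\otimes\Q_p/\Z_p$, compatibly with the Adams operations and the module structure.

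\subsection{Recollections on descent}

Call a ring $A$ \emph{arithmetic} if it is a finite, local, or global field, or the ring of integers of a nonarchimedean local field. Let $\overline A$ be its strict henselization, which for a field is the separable closure, and put $G_A=\operatorname{Aut}(\overline A/A)$. Either $p$ is invertible in $A$, or $A$ is henselian local of residue characteristic $p$. We use the following results.

\begin{enumerate}[label=(K\arabic*)]
\item If $p$ is invertible in $A$, then $L\K(\overline A)\simeq KU$ as ring spectra, with $\pi_2=\Z_p(1)$. Also $L\K(\R)\simeq KO$ (\cite{Ga}, \cite{Su}). By (H2), maps $KU\rightarrow KU$ are determined by their effect on homotopy groups, so $\sigma\in G_A$ acts as $\psi^{\chi(\sigma)}$, where $\chi$ is the cyclotomic character.
\item Let $B$ be a henselian local ring with residue field $k$ of characteristic $p$. The fiber of the trace from connective K-theory to TC is, mod $p$, the same for $B$ as for $k$. It vanishes mod $p$ if $k$ is separably closed (\cite{CMM} Theorems A and 6.1). Since $\K(\F_p)_{\widehat p}=H\Z_p$ (\cite{Q}), it follows that $L\K(B)\simeq L\TC(B)$.
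\item The spectrum $\K(\Z_p)_{\widehat p}$ is the connective cover of $\TC(\Z_p)_{\widehat p}=T$ (\cite{HeM}). The map $\K(\Q_p)_{\widehat p}\rightarrow L\K(\Q_p)$ is an isomorphism in degrees $\geq1$ (\cite{RO}).
\item Let $E$ be $\TC/p^n$, or $\K\otimes Y$ with $Y$ a $p$-power torsion $L_1$-local spectrum. Then $E$ commutes with filtered colimits of rings (\cite{CMM} Theorem G for TC). On the \'etale site of $A$ it is the limit of its sheafified Postnikov tower (\cite{Th}; \cite{CM} Theorems 5.16 and 7.14). So there is a spectral sequence, compatible with products,
$$H^s(G_A;\pi_tE(\overline A))\Rightarrow\pi_{t-s}E(A).$$
\end{enumerate}

If $\pi_{-1}E(\overline A)=0$, the spectral sequence has an edge map $\pi_{-1}E(A)\rightarrow H^1(G_A;\pi_0E(\overline A))$. Up to sign it sends $x$ to the cocycle $\sigma\mapsto\sigma\nu-\nu$, where $\nu$ is a nullhomotopy of $x$ over $\overline A$. From Galois cohomology (\cite{Se} Chapter II) we need two facts.

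\begin{enumerate}[label=(G\arabic*)]
\item We have $\mathrm{cd}_pG_A\leq1$ if $p$ is not invertible in $A$. We have $\mathrm{cd}_pG_A\leq2$ unless $p=2$ and $A$ is $\R$ or a number field with a real place. For a number field $F$, the map $H^s(F;\Z/2)\rightarrow\prod_{v\text{ real}}H^s(F_v;\Z/2)$ is bijective for $s\geq3$. (By \cite{Sc}, this follows from the bound for $F(\sqrt{-1})$.)
\item The group $H:=H^2(\Q_p;\Q_p/\Z_p(1))$ is isomorphic to $\Q_p/\Z_p$. The cup products $H^s(\Q_p;\Z/p^n(i))\times H^{2-s}(\Q_p;\Z/p^n(1-i))\rightarrow H$ are perfect pairings of finite groups. In particular $H^2(\Q_p;\Z_p(1))\cong\Z_p$ and $H^1(\Q_p;\Z_p)\cong\Z_p^2$.
\end{enumerate}

\subsection{Duality over $\Q_p$}\label{localsec}

By (K2) and localization, $R=L\K(\Z_p)=L\K(\Q_p)$. So $j_p$ is a point of $dR$. The class $c$ on $L\K(\overline{\Q_p})\simeq KU$ restricts to another point of $dR$, which we also call $c$.

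\begin{theorem}\label{duality}
\begin{enumerate}
\item Multiplication by $j_p$ is an equivalence $R\rightarrow dR$.
\item The image $\epsilon$ of $c$ under $\pi_0dR\cong\pi_0R\rightarrow\pi_0\omega_{TC}$ freely generates $\pi_0\omega_{TC}$ over $\Z_p$.
\item There is an equivalence of $T$-modules $\omega_{TC}\simeq I_pT$.
\end{enumerate}
\end{theorem}

One lemma serves for both dualities. Let $Y$ be $N$ or $L_1S/p^\infty$, so that $I(R\otimes Y)$ is $dR$ or $I_pR$. The descent spectral sequences for $\Q_p$ degenerate, and give
$$0\rightarrow H\rightarrow\pi_0(R\otimes Y)\rightarrow\pi_0(KU\otimes Y)=\Q_p/\Z_p\rightarrow0.$$
In the same way $\pi_0R=\Z_p\cdot1\oplus H^2(\Q_p;\Z_p(1))$ and $\pi_{-1}R=H^1(\Q_p;\Z_p)$.

\begin{lemma}\label{tate}
If $x:\pi_0(R\otimes Y)\rightarrow\Q/\Z$ is injective on $H$, then multiplication by $x$ is an equivalence $R\rightarrow I(R\otimes Y)$.
\end{lemma}

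\begin{proof}
Both sides are $p$-complete, so we may work mod $p$. Put $Y'=Y\otimes\map(S/p,S)$. We must show that the pairing
$$\pi_n(R/p)\times\pi_{-n}(R\otimes Y')\rightarrow\pi_0(R\otimes Y)\overset{x}{\longrightarrow}\Q/\Z$$
is perfect. Over $\overline{\Q_p}$ both factors have homotopy $\Z/p(i)$ in degree $2i$ and zero in odd degrees, with the evident product. So for odd $n$ the pairing is a cup product $H^1\times H^1\rightarrow H$. For even $n$ each factor is an extension of an $H^0$ by an $H^2$. The two $H^2$'s pair to zero, and each pairs by cup product with the opposite $H^0$. Now apply (G2).
\end{proof}

\begin{lemma}\label{TtoR}
The map $\pi_nT\rightarrow\pi_nR$ is bijective for $n\geq2$. For $|n|\leq1$ it is injective, with source of rank one and cokernel $\Z_p$. For $n\leq-2$ its source is zero. The subgroup $H^2(\Q_p;\Z_p(1))$ of $\pi_0R$ maps isomorphically to $\pi_0\omega_{TC}$.
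\end{lemma}

\begin{proof}
The map $\K(\Z_p)_{\widehat p}\rightarrow\K(\Q_p)_{\widehat p}$ has cofiber $\Sigma H\Z_p$. With (K3) this settles $n\geq2$, and shows that in degree $1$ our map is the $p$-completion of $\Z_p^\times\subset\Q_p^\times$. In degree $0$ it is the inclusion of $\Z_p\cdot1$.

By (K2), $\TC(\overline{\Z_p})/p^m$ is connective with $\pi_0=\Z/p^m$. So (K4) gives $\pi_nT=0$ for $n\leq-2$, and $\pi_{-1}T=H^1(G_{\Z_p};\Z_p)$. Edge maps are natural for the ring maps
$$\TC(B)_{\widehat p}\rightarrow L\TC(B)\simeq L\K(B)\rightarrow L\K(B[1/p]),$$
with $B$ finite \'etale over $\Z_p$. Hence in degree $-1$ our map is the inclusion of the unramified characters in $H^1(\Q_p;\Z_p)\cong\Z_p^2$, and these form a summand of rank one. Injectivity in all degrees gives $\pi_0\omega_{TC}=\pi_0R/\Z_p\cdot1$, which is the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
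Choose $u$ with $[u]\notin p\,\pi_1\omega$. Since $\pi_1\omega$ is dual to $\pi_{-1}N$, there is $y\in\pi_{-1}N$ with $py=0$ and $\langle[u],y\rangle\neq0$. The product $\{u\}y\in\pi_0(R\otimes N)$ is killed by $p$. It lies in $H$, because $\pi_{-1}(KU\otimes N)=0$. The value of $j_p$ on it is $\langle[u],y\rangle\neq0$. As $H\cong\Q_p/\Z_p$ has only one subgroup of order $p$, the functional $j_p$ is injective on $H$. Lemma \ref{tate} gives 1.

The subgroup $H^2(\Q_p;\Z_p(1))\subset\pi_0R$ multiplies $H$ to zero. So for $x\in\pi_0R$, the functional $xj_p$ vanishes on $H$ exactly when $x$ lies in this subgroup. The functionals vanishing on $H$ are the multiples of $c$. Thus $c$ corresponds to a generator of $H^2(\Q_p;\Z_p(1))$, and 2 follows from Lemma \ref{TtoR}.

By that lemma $\pi_n\omega_{TC}$ is $0$ for $n\geq2$ and $\Z_p$ for $|n|\leq1$. Let $\lambda$ generate $\pi_0I_p\omega_{TC}=\Hom(\pi_0\omega_{TC},\Z_p)$. It is adjoint to a $T$-linear map $\alpha$, and we have a commutative square
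$$\xymatrix{R\ar[r]^-{\cdot\lambda}\ar[d]&I_pR\ar[d]\\ \omega_{TC}\ar[r]^-{\alpha}&I_pT.}$$
The restriction of $\lambda$ to $R$ is injective on $H=H^2(\Q_p;\Z_p(1))\otimes\Q_p/\Z_p$. So the top map is an equivalence by Lemma \ref{tate}. Each $\pi_nT\rightarrow\pi_nR$ is split injective, so the right map is surjective on homotopy groups, and hence so is $\alpha$.

It remains to see that $\pi_n\alpha$ is injective. For $n\geq2$ its source is zero. For $|n|\leq1$ it is a surjection from $\Z_p$ onto a module of rank one. For $n\leq-2$ both vertical maps are bijective on $\pi_n$, because $\pi_nT=\pi_{n-1}T=0$ and $\pi_nI_p\omega_{TC}=0$.
\end{proof}

\begin{remark}
The proof shows that $j_p$ and $c$ form a basis of $\pi_0dR$. Since $c$ kills the classes $\{u\}$ but not $1$, while $hj_p\{u\}=\rho(u)$, a map $R\rightarrow\omega$ is determined by its values on $1$ and the $\{u\}$. So our $j_p$ is homotopic to the class used in \cite{C17}, which takes the same values, and Definition \ref{seldef} is Clausen's.
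\end{remark}

\section{Selmer K-homology of fields}\label{selsec}

By Theorem \ref{duality} we have $d\TC(\cP)\simeq\map_T(\TC(\cP),R)$. So Definition \ref{seldef} can be rewritten as
\begin{equation}\label{cofib}
D(\cP)=\cofib\big(\map_T(\TC(\cP),T)\rightarrow d\K(\cP)\big),
\end{equation}
where the map sends $\varphi$ to $j_p\circ\varphi\circ\mathrm{tr}$. Like K and TC, the functor $D$ takes localization sequences to fiber sequences.

Let $B$ be an arithmetic ring or its strict henselization. Then $D(B)=IE(B)$, where $E$ is one of two functors.
\begin{enumerate}[label=(\alph*)]
\item If $p$ is invertible in $B$, then $\TC(B)_{\widehat p}=0$. So $D(B)=d\K(B)$, and $E=\K\otimes N$.
\item Otherwise $L\K(B)\simeq L\TC(B)$ by (K2). So $D(B)=\map_T(\TC(B),\omega_{TC})$, and $E=\TC/p^\infty$ by Theorem \ref{duality}.
\end{enumerate}
Rings of type (b) are $\Z_p$-algebras, and we consider only $\Z_p$-linear maps out of them.

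\subsection{The map from the Galois group}

\begin{lemma}\label{stalk}
For arithmetic $A$ we have $\pi_1D(\overline A)=0$, and $\pi_0D(\overline A)$ is free over $\Z_p$ on a class $c_A$. These classes are compatible with maps $\overline A\rightarrow\overline{A'}$, and in case (a) we have $c_A(1)=2[S^1]$.
\end{lemma}

\begin{proof}
Case (a) follows from (K1) and Proposition \ref{omega}. In case (b), the spectrum $E(\overline A)=\K(\overline A)/p^\infty$ is connective by (K2). Its $\pi_0$ is $\Q_p/\Z_p=\pi_0(T/p^\infty)$. Dually, $\pi_1D(\overline A)=0$, and $\pi_0D(\overline A)\rightarrow\pi_0D(\Z_p)=\pi_0\omega_{TC}$ is bijective. Let $c_A$ be the preimage of $\epsilon$.

If $\overline A$ has type (b) and maps to $\overline{A'}$, then $c_{A'}$ also maps to $\epsilon$. For $A'$ of type (b) this is the definition of $c_{A'}$, and for $A'$ of type (a) it is the definition of $\epsilon$. So $c_{A'}$ maps to $c_A$.
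\end{proof}

For $\sigma\in G_A$ there is thus a path from $c_A$ to $\sigma^*c_A$ in $D(\overline A)$, unique up to homotopy. Its image in $D(A)$ is a loop $e_A(\sigma)$. This defines a homomorphism $e_A:G_A\rightarrow\pi_1D(A)$, natural in $A$. In case (a), evaluation on $1\in\K_0(A)$ and (K1) give
\begin{equation}\label{cyclo}
e_A(\sigma)(1)=t(\chi(\sigma))\in\pi_1\omega.
\end{equation}

Let $x\in\pi_{-1}E(A)$, and let $\nu$ be a nullhomotopy of $x$ over $\overline A$. Pairing the above path with $\nu$ gives $\langle e_A(\sigma),x\rangle=\pm\langle c_A,\sigma\nu-\nu\rangle$. So up to sign, $e_A$ is the Pontryagin dual of the edge map
\begin{equation}\label{edge}
\pi_{-1}E(A)\rightarrow H^1(G_A;\Q_p/\Z_p).
\end{equation}
This dual, with the same normalization of the classes $c_A$, is how the comparison map is defined in \cite{C17}. The overall sign is immaterial, since we fix the sign of $\Art$ only at the end.

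\subsection{The isomorphism}

\begin{theorem}\label{eiso}
For every arithmetic ring $A$, the map $e_A$ induces an isomorphism $G_A^{ab}\simeq\pi_1D(A)$.
\end{theorem}

\begin{proof}
We show that (\ref{edge}) is bijective. In case (b) the cohomological dimension is at most $1$, and $\TC(\overline A)/p^n$ is connective. So the edge map for $\TC/p^n$ is bijective, and we pass to the colimit over $n$. In case (a), $\pi_tE(\overline A)$ is $\Q_p/\Z_p(t/2)$ for even $t$ and zero for odd $t$. If the cohomological dimension is at most $2$, the spectral sequence degenerates and again the edge map is bijective. By (G1) we are left with $p=2$ and a field $F$ that has a real place.

For $F=\R$ we have $\pi_1D(\R)=\pi_1dKO=\Z/2$. Complex conjugation has nonzero image, by (\ref{cyclo}) and Proposition \ref{omega}. This settles $F=\R$.

In general let $E'$ be the sheaf $\tau_{\geq2}E$, the fiber of $E\rightarrow\tau_{\leq0}E$. There is an exact sequence
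$$\pi_0E(F)\rightarrow H^0(F;\Q_2/\Z_2)\rightarrow\pi_{-1}E'(F)\rightarrow\pi_{-1}E(F)\rightarrow H^1(F;\Q_2/\Z_2)\overset{b}{\rightarrow}\pi_{-2}E'(F).$$
It suffices to show that $\pi_{-1}E'(F)=0$ and $b=0$. For $F=\R$ the first map is surjective, because $c(1)$ has infinite order. The edge map is bijective by the previous paragraph. So both statements hold for $\R$. They follow for a number field $F$ once we know that the fiber of
$$E'(F)\rightarrow\prod_{v\text{ real}}E'(F_v)$$
is connective, for then this map is injective in negative degrees.

Consider the fiber of $R\Gamma(F;M)\rightarrow\prod_{v\text{ real}}R\Gamma(F_v;M)$. For $M=\Z/2$ the map on $H^s$ is bijective for $s\geq3$ by (G1). It is surjective for $s=2$: take the symbols $(a,-1)$, where $a$ has prescribed signs. So the fiber has no cohomology above degree $2$. By extensions and colimits the same holds for $M=\Q_2/\Z_2(i)$. Thus the $t$-th Postnikov layer of $E'$ contributes a $(t-2)$-connective spectrum to our fiber. Since $t\geq2$, the fiber is connective.
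\end{proof}

\section{Locally compact groups}\label{lcsec}

We first recall the maps $C_F\rightarrow\pi_1\K(\lc_F)$. Then we construct the functor through which our class in $D(\lc_\Z)$ will be defined.

\subsection{Classes in $\K_1$}

Let $\Disc$, $\Comp$ and $\Fin$ be the subcategories of discrete, compact, and finite groups in $\LCA$. A subscript $A$ denotes objects with an action of the ring $A$. There is an evident functor $\Db(\LCA_A)\rightarrow\lc_A$. We apply invariants to an exact category through its bounded derived category.

The category $\Disc_A$ has countable sums and $\Comp_A$ has countable products. By the Eilenberg swindle, localizing invariants vanish on both. So a finite $A$-module $M$ has two canonical nullhomotopies in $\K(\LCA_A)$. They form a loop $\delta(M)$, and $\delta$ is additive in $M$.

For $G\in\LCA_A$ with an automorphism $x$, write $\{G,x\}$ for its class in $\K_1$. The map $C_F\rightarrow\pi_1\K(\lc_F)$ is
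$$n\mapsto n\,\delta(F),\qquad x\mapsto\{F,x\},\qquad x\mapsto\{\A_F,x\}$$
for finite, local, and global $F$ respectively. The last kills $F^\times$, since $F$ is discrete and $\A_F/F$ is compact. The sign of $\delta$ is fixed, as in \cite{C17}, by part 3 of the next lemma.

\begin{lemma}\label{funct}
Restriction of scalars has the following effect on these classes.
\begin{enumerate}
\item For a finite extension $F'/F$ of finite or global fields, it induces the norm $C_{F'}\rightarrow C_F$. For finite fields this means multiplication by $[F':F]$.
\item For a place $v$ of a global field $F$, it induces the inclusion $F_v^\times\rightarrow C_F$.
\item For a nonarchimedean local field $F$ with integers $O$ and residue field $k$, we have $\{F,x\}=v(x)\,\delta(k)$ in $\K_1(\LCA_O)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 for finite fields is the additivity of $\delta$. For global fields, $\A_{F'}$ is free over $\A_F$, so the class in question comes from $\K_1(\A_F)$. The ring $\A_F$ is a filtered union of products of local rings, so it has stable rank one and $\K_1(\A_F)=\A_F^\times$ by the determinant. Part 2 holds because $F_v$ is a direct factor of $\A_F$.

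For 3, a compact open submodule $U\subset F$ gives a nullhomotopy $\nu_U$ of $F$ in $\K(\LCA_O)$, since $F/U$ is discrete. If $U'\subset U$, both $\nu_U$ and $\nu_{U'}$ can be computed from the filtration $U'\subset U\subset F$. The first treats $U/U'$ as compact and the second treats it as discrete, so they differ by $\pm\delta(U/U')$. Multiplication by a nonzero $x\in O$ carries $\nu_O$ to $\nu_{xO}$. Hence $\{F,x\}=\pm\delta(O/xO)=\pm v(x)\,\delta(k)$.
\end{proof}

\subsection{Discarding the compact groups}

Let $\Abfg\subset\Disc$ consist of the finitely generated groups. Let $\Vect$ be the category of real vector spaces of countable dimension, and $\Vect^{fd}$ the finite-dimensional ones.

\begin{proposition}\label{X}
There are an abelian category $\cX$ containing $\Vect^{fd}$, and an exact functor $\Phi:\LCA\rightarrow\cX$ which kills $\Comp$, such that the square
$$\xymatrix{\Abfg\ar[r]\ar[d]_{-\otimes\R}&\Disc\ar[d]^{\Phi}\\ \Vect^{fd}\ar[r]&\cX}$$
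commutes and becomes cartesian under every localizing invariant. In particular
$$D(\cX)\simeq\fib\big(D(\R)\rightarrow D(\Z)\big).$$
\end{proposition}

\begin{proof}
Let $\cX$ be the category of triples $(W,M,\varphi)$. Here $W\in\Vect$, the object $M$ lies in the Serre quotient $\Disc/\Abfg$, and $\varphi:W\simeq M\otimes\R$ is an isomorphism in $\Vect/\Vect^{fd}$. This is a fiber product of abelian categories along exact functors, so it is abelian. The triples with $M=0$ form a Serre subcategory $\Vect^{fd}$.

We recall from \cite{Mo} that $\R$ is injective in $\LCA$, and that closed subgroups of compactly generated groups are compactly generated. Any $G\in\LCA$ is a countable increasing union of compactly generated open subgroups $U$. Put
$$W(G)=\varinjlim_U\Hom(U,\R)^\vee,\qquad M(G)=G/U\in\Disc/\Abfg.$$
Each $\Hom(U,\R)$ is finite-dimensional. The object $M(G)$ is independent of $U$ and functorial in $G$, because $U'/U$ is finitely generated for $U\subset U'$.

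Given a short exact sequence $G'\rightarrow G\rightarrow G''$, let $U'=U\cap G'$ and let $U''$ be the image of $U$. These subgroups are cofinal for $G'$ and $G''$. The sequences $U'\rightarrow U\rightarrow U''$ and $G'/U'\rightarrow G/U\rightarrow G''/U''$ are short exact. So $W$ and $M$ are exact functors. For discrete $G$ we have $W(G)=G\otimes\R$. In general $W(G)\rightarrow W(G/U)=(G/U)\otimes\R$ is therefore surjective with finite-dimensional kernel. This supplies $\varphi$ and defines $\Phi$. It kills compact groups, and the square commutes.

Both horizontal functors are fully faithful on bounded derived categories. For the top one, $\Z$ is projective. For the bottom one, the objects of $\Vect^{fd}$ are injective in $\cX$, since maps into them depend only on the component $W$. So the two Verdier quotients are the derived categories of the Serre quotients (\cite{Mi} Theorem 3.2). It remains to see that
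$$\Phi:\Disc/\Abfg\rightarrow\cX/\Vect^{fd}$$
is an equivalence. It is a section of the projection to $M$. That projection is exact and kills no nonzero object, so it is faithful, and hence the section is fully faithful. Finally, any $\varphi$ is represented by a linear map $W\rightarrow M\otimes\R$ with finite-dimensional kernel and cokernel. This gives an isomorphism $(W,M,\varphi)\simeq\Phi(M)$ in the quotient.
\end{proof}

\section{The Artin maps}

\subsection{The construction}

The class $j_\R$ is a point of $D(\R)=d\K(\R)$. The class $j_p\in d\K(\Z_p)$ gives a point of $D(\Z_p)$. By (\ref{cofib}) this second point has a canonical nullhomotopy, since it is the image of the completion map $\TC(\Z_p)\rightarrow T$. Theorem \ref{J} joins the images of the two points in $D(\Z)$. Thus we have a nullhomotopy of $j_\R$ in $D(\Z)$, and so a point of $D(\cX)$ by Proposition \ref{X}. Pulling back along $\Phi$ gives a point
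$$j\in D(\lc_\Z).$$

The cyclotomic trace is a map of lax symmetric monoidal functors (\cite{BGT}). So evaluation $\Fun_\Z(\cP,\cQ)\otimes_\Z\cP\rightarrow\cQ$ lets $\K(\Fun_\Z(\cP,\cQ))$ act compatibly on both terms of (\ref{cofib}). This gives a map
\begin{equation}\label{pairing}
\K(\Fun_\Z(\cP,\cQ))\rightarrow\map(D(\cQ),D(\cP)),
\end{equation}
natural in $\cP$ and in $\cQ$.

\begin{definition}
The map $\Art_\cP:\K(\lc_\cP)\rightarrow D(\cP)$ is (\ref{pairing}) for $\cQ=\lc_\Z$, evaluated at $j$.
\end{definition}

This is a natural transformation, and by Theorem \ref{eiso} it gives homomorphisms $a_F:C_F\rightarrow G_F^{ab}$.

\subsection{The prime fields}

\begin{proposition}\label{frob}
For all primes $\ell\neq p$ we have $a_{\F_\ell}(1)=\Frob^{\pm1}$, with a sign independent of $\ell$.
\end{proposition}

\begin{proof}
Take $\cP=\Perf(\F_\ell)$. The map (\ref{pairing}) is natural in $\cQ$, and both sides vanish when $\cQ$ is $\Db(\Disc)$ or $\Db(\Comp)$. So up to sign $\Art(\delta(\F_\ell))$ is the restriction, along $\cP\rightarrow\Db(\Fin)$, of the loop formed by the two nullhomotopies of $j|_{\Fin}$.

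The nullhomotopy coming from $\Comp$ is the tautological one given by $\Phi(\Fin)=0$, or equivalently by $\Fin\otimes\R=0$. By Proposition \ref{X}, the one coming from $\Disc$ is the restriction of our nullhomotopy of $j_\R$ in $D(\Z)$. That consists of the homotopy of Theorem \ref{J}, followed by a path coming from $D(\Z_p)$. The latter path becomes trivial on $\cP$, because $\F_\ell\otimes\Z_p=0$. Therefore $\pm\Art(\delta(\F_\ell))\in\pi_1d\K(\F_\ell)$ is the composite
$$\Sigma\K(\F_\ell)=0\sqcup_{\K(\F_\ell)}0\longrightarrow\K(\R)\sqcup_{\K(\Z)}\K(\Z_p)\xrightarrow{(j_\R,j_p)}\omega.$$

Both $\R$ and $\Z_p$ are $\Z[1/\ell]$-algebras. So precomposing with the boundary map $\K(\Z[1/\ell])\rightarrow\Sigma\K(\F_\ell)$ of the localization sequence gives $\pm(j_p-j_\R)$. The boundary of $\{\ell\}$ is $\pm1$. We have $j_p\{\ell\}=[\ell]$, and $j_\R\{\ell\}=0$ because $\ell>0$. Hence
$$h\big(\Art(\delta(\F_\ell))(1)\big)=\pm h[\ell]=\pm\rho(\ell).$$
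On the other hand $G_{\F_\ell}^{ab}=\Frob^{\Z_p}$. By (\ref{cyclo}) and Proposition \ref{omega},
$$h\big(e_{\F_\ell}(\Frob^x)(1)\big)=\pm x\rho(\ell)\qquad(x\in\Z_p).$$
Since $\ell$ is not a root of unity, $\rho(\ell)\neq0$, and the claim follows.
\end{proof}

We now replace $j$ by $-j$ if necessary, so that $a_{\F_\ell}(1)=\Frob$ for all $\ell\neq p$.

\subsection{The proof of Theorem \ref{main}}\label{endsec}

Both $\Art$ and $e$ are natural. So each relation in Lemma \ref{funct} gives a relation between the maps $a_F$, through the corresponding map of Galois groups. For part 3 we use Theorem \ref{eiso} for $O$, where $G_O=G_k$. It shows that $a_F(x)$ acts on unramified extensions as $a_k(1)^{v(x)}$. We use these relations in three steps.

\medskip\noindent\emph{Finite fields.} Suppose that $a_{\F_\ell}(1)=\Frob$, and let $k/\F_\ell$ have degree $n$. The injection $G_k^{ab}\rightarrow G_{\F_\ell}^{ab}$ sends $a_k(1)$ to $\Frob^n$. So $a_k(1)=\Frob_k$.

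\medskip\noindent\emph{Global fields.} Suppose that $a_k(1)=\Frob_k$ for almost all residue fields $k$ of $F$, and let $F'/F$ be a finite abelian $p$-extension. The map $\A_F^\times\rightarrow\Gal(F'/F)$ induced by $a_F$ kills the open subgroup of norms from $\A_{F'}^\times$, so it is continuous. It kills $F^\times$. For almost all $v$, it sends $x\in F_v^\times$ to $\Frob_v^{v(x)}$. By weak approximation at most one homomorphism has these three properties. Its existence is Artin's reciprocity law, and it is by definition the usual Artin map.

\medskip\noindent\emph{Local fields.} Suppose that the theorem holds for the global fields of some characteristic. Any finite abelian extension of local fields of that characteristic is the completion at a place $v$ of an extension $F'/F$ of global fields with the same Galois group: approximate by Krasner's lemma and pass to the decomposition field. On this group $a_{F_v}$ is the restriction of $a_F$ to $F_v^\times$, which is the usual local Artin map.

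\medskip
By Proposition \ref{frob}, these steps prove the theorem for all fields of characteristic different from $p$, and in particular for $\Q_p$. So $a_{\Q_p}(p)$ is Frobenius on unramified extensions. (This can be read off from the explicit Artin maps of the fields $\Q(\zeta_m)$ with $p\nmid m$.) Lemma \ref{funct} for $O=\Z_p$ then gives $a_{\F_p}(1)=\Frob$. The same three steps now prove the theorem in characteristic $p$. Taking the product over all primes $p$ finishes the proof. \qed

\end{document}
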